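\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1}\quad}{\qquad$\Box$\par\medskip}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\title{Factorial growth rates of oligomorphic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_n(G)$ be the number of orbits of a permutation group $G$ on
$n$-element sets. We prove that, if $G$ contains the automorphism group of a
homogeneous structure in a finite relational language, then
$\log f_n(G)/(n\log n)$ converges, and its limit is an integer or infinity.
When the limit is a positive integer $d-1$, the number $f_n(G)$ lies, up to
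exponential factors, between the numbers of unlabelled and labelled
$d$-dimensional incidence arrays with $n$ ones. The main step is to show that
the greatest number of orbits of an $n$-point stabiliser either has order
exactly $n^d$ for an integer $d$, or grows faster than every polynomial.
\end{abstract}

\section{Introduction}

Our subject is the following question: \textit{If the number of orbits of an
infinite permutation group on $n$-element sets grows like a power of $n!$,
which powers are possible?} The growth might conceivably oscillate, so part of
the task is to show that the power is well defined.

Throughout, $G$ is a permutation group on a countably infinite set $X$ which is
\emph{oligomorphic}: it has finitely many orbits on $X^n$ for each $n$. We use
two counting functions:
\begin{itemize}
\item $f_n=f_n(G)$ is the number of orbits of $G$ on $n$-element subsets of $X$;
\item $s_n=s_n(G)$ is the greatest number of orbits on $X$ of the pointwise
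stabiliser of a set of at most $n$ points.
\end{itemize}

The basic examples come from \emph{incidence matrices}, the zero-one matrices
in which every row and column contains a one. Following Cameron, Prellberg and
Stark~\cite{cps}, write $F_{1111}(n)$ for the number of these with $n$ ones,
$F_{0111}(n)$ for the number up to row permutations, and $F_{0101}(n)$ for the
number up to row and column permutations. Let $S$ be the symmetric group on
$\Q$ and $A=\Aut(\Q,<)$, and let direct products act on Cartesian products. It
is observed in~\cite{cps} that the three functions count orbits, as shown in
Table~\ref{examples}, and the estimates there show that each is $n^{n+o(n)}$.

\begin{table}[htbp]
\caption{\label{examples}Some groups and their counting functions}
\[
\begin{array}{||c||c|c|c||}
\hline
G & s_n(G) & f_n(G) & \lim\log f_n/(n\log n)\\
\hline
S & n+1 & 1 & 0\\
A & 2n+1 & 1 & 0\\
S\times S & (n+1)^2 & F_{0101}(n) & 1\\
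S\times A & (n+1)(2n+1) & F_{0111}(n) & 1\\
A\times A & (2n+1)^2 & F_{1111}(n) & 1\\
\hline
\end{array}
\]
\end{table}

We show that the table illustrates a general law. A countable structure is
\emph{finitely homogeneous} if its language is finite and relational, and every
isomorphism between finite substructures extends to an automorphism.

\begin{theorem}\label{main}
Suppose that $G$ contains the automorphism group of a finitely homogeneous
structure on $X$. Then
\[
\lim_{n\to\infty}\frac{\log f_n(G)}{n\log n}
\]
exists, and is a non-negative integer or $\infty$. If it is the integer $d-1$,
then there are constants $c,C>0$ such that, for all $n\ge2$,
\begin{equation}\label{bounds}
cn^d\le s_n(G)\le Cn^d,\qquad
\left(\frac{c\,n^{d-1}}{(\log n)^d}\right)^n\le f_n(G)\le\bigl(Cn^{d-1}\bigr)^n.
\end{equation}
If it is $\infty$, then $s_n(G)/n^k\to\infty$ for every $k$.
\end{theorem}

We put $d(G)=d$, or $d(G)=\infty$ in the last case. The proof uses only a weaker
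hypothesis, \emph{EM-finiteness}, which is defined in Section~\ref{sec:def}.
The theorem can be read in three ways.

\medskip
{\bf Counting incidence arrays}
The groups $A^d$ and $S^d$ count the $d$-dimensional analogues of incidence
matrices, labelled and unlabelled respectively. They show that every value of
$d$ occurs, and that for $d\ge2$ both bounds on $f_n$ in (\ref{bounds}) are
sharp apart from the constants.

\begin{cor}\label{sandwich}
Let $G$ be as in Theorem~\ref{main}. If $2\le d=d(G)<\infty$, then
\[
c^nf_n(S^d)\le f_n(G)\le C^nf_n(A^d)
\]
for some $c,C>0$ and all $n\ge2$. Moreover, for every such group $G$, whatever
the value of $d(G)$, exactly one of the following holds with suitable constants:
\begin{description}
\item{(a)} $f_n(G)\le C^n$;
\item{(b)} $c^nF_{0101}(n)\le f_n(G)\le C^nF_{1111}(n)$;
\item{(c)} $f_n(G)\ge(cn^2/(\log n)^3)^n$.
\end{description}
\end{cor}

{\bf Counting finite structures}
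If $G$ is the automorphism group of a finitely homogeneous structure, then
$f_n$ counts its $n$-element substructures up to isomorphism. So the theorem
applies to every Fra\"{\i}ss\'e class with an infinite limit in a finite
relational language. Nothing similar holds for hereditary classes in general:
Balogh, Bollob\'as and Weinreich~\cite{bbw} constructed classes of graphs whose
growth oscillates between factorial and much faster rates.

\medskip
{\bf Counting types}
In model-theoretic language, $s_n$ is the greatest number of $1$-types over a
set of size $n$. For a finitely homogeneous structure it is polynomially bounded
exactly when the structure is NIP; see Simon~\cite{simon}. The theorem says that
it then has order exactly $n^d$ for an integer $d$. The analogous exponent for a
single formula in a general NIP structure, the VC density, need not be an
integer~\cite{adhms}.

\medskip
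Cameron has asked whether $f_n(G)$ always grows smoothly, in the sense that the
limit appropriate to its range of growth exists, and which values the limit can
take; see~\cite{book,counting}. Falque and Thi\'ery~\cite{ft} dealt with
polynomial growth, and Braunfeld~\cite{braunfeld} with the rest of the range
below exponential. In the factorial range, only bounds seem to have been known.
By a theorem of Macpherson~\cite{mac} and the Sauer--Shelah lemma, a finitely
homogeneous structure has either $\log f_n=O(n\log n)$ or $\log f_n\ge cn^2$
for large $n$ (see \cite{simon}). Braunfeld~\cite{braunfeld} used the lower
bound for $F_{0101}$ from~\cite{cps} to show that $f_n>\lfloor n/4\rfloor!$ for
stable structures which are not monadically stable; for the labelled count,
Bodor, Braunfeld and Hanson~\cite{bbh} obtained the bound $n^{(2-o(1))n}$.
Braunfeld and Laskowski~\cite{bl} proved a lower bound of the form
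$\lfloor n/k\rfloor!$ for all structures which are not monadically NIP, and
conjectured that the others have at most exponential growth. The gap predicted
by their conjecture is the one between (a) and (b) above. Theorem~\ref{main}
shows that, for our groups, it is the first of infinitely many.

There is a structure theory for finitely homogeneous NIP structures which are
\emph{rosy}, a condition that excludes trees~\cite{simon,os}. We need no
structure theory. Instead we regard the definable sets as a vector space, add
parameters one at a time, and use Neumann's separation lemma to turn each gain
in dimension into a new indiscernible sequence. The induction is modelled on the
usual proof of the Sauer--Shelah lemma. The idea of defining a rank by counting
mutually indiscernible sequences is due to Shelah~\cite{shelah}; see
also~\cite{bl2}.

\section{Definable sets and indiscernible arrays}\label{sec:def}

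We use only elementary model theory, for which see~\cite{tz}. Let $M$ be the
structure on $X$ with one relation for each orbit of $G$ on tuples. It is
$\aleph_0$-categorical, and $\Aut(M)$ has the same orbits on tuples as $G$. Fix
an elementary extension $\Omega$ of $M$ which is $\aleph_1$-saturated and
strongly $\aleph_1$-homogeneous. Put $\Gamma=\Aut(\Omega)$, and write $\Gamma_D$
for the pointwise stabiliser of $D$. Two countable families have the same type
over a countable set $D$ exactly when they are conjugate under $\Gamma_D$. Every
countable family of points of $\Omega$ has the same type as a family in $X$. In
particular the orbits of $\Gamma$ on $\Omega^n$ correspond to those of $G$ on
$X^n$, and $s_n(\Gamma)=s_n(G)$.

Let $V$ be the set of all subsets of $\Omega$ which are definable with
parameters. Under symmetric difference it is a vector space over $\mathbb{F}_2$,
on which $\Gamma$ acts linearly. We identify members of $V$ with canonical
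parameters for them, so that they may occur in formulae and types as imaginary
elements. For a countable set $D\subseteq\Omega$, define the subspace
\[
V(D)=\{v\in V:\hbox{the $\Gamma_D$-orbit of $v$ is finite}\}.
\]
Its members are those which are algebraic over $D$. Hence $V(D)$ is the union of
the spaces $V(E)$ for finite $E\subseteq D$, and whether $v\in V(D)$ depends
only on the joint type of $v$ and $D$.

For finite $E$, write $x\approx_Ey$ if $x$ and $y$ belong to the same members of
$V(E)$; this is equality of strong types over $E$.

\begin{lemma}\label{strong}
If $E$ is finite, then $\approx_E$ has finitely many classes, and they form a
basis of $V(E)$. Each orbit of $\Gamma_E$ on $\Omega$ is a union of classes.
\end{lemma}

\begin{pf}
Each finite $\Gamma_E$-orbit in $V$ determines a $\Gamma_E$-invariant
equivalence relation with finitely many classes, and $\approx_E$ is the
intersection of all these relations. Since $\Gamma_E$ has finitely many orbits
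on pairs, it is a finite intersection. So its classes are finite in number and
lie in the Boolean algebra $V(E)$, of which they are the atoms. The orbits of
$\Gamma_E$ on $\Omega$ are definable, so they lie in $V(E)$.
\end{pf}

We put $s_n^*=\max\{\dim V(E):|E|\le n\}$. This is finite, as there are finitely
many orbits of sets $E$, and $s_n\le s_n^*$.

The next result is the separation lemma of P.~M.~Neumann~\cite{neumann}.

\begin{lemma}\label{neumann}
If a group acts on a set with no finite orbits, and $P$ and $P'$ are finite
subsets, then $gP\cap P'=\emptyset$ for some element $g$ of the group.
\end{lemma}

A \emph{grid} is a set $Q_1\times\cdots\times Q_k$ with each $Q_j\subseteq\Q$.
The \emph{shape} of a finite grid is $(|Q_1|,\ldots,|Q_k|)$. Two grids of the
same shape are identified by the order-preserving bijections between their
factors. An \emph{array} is a family $(c_\bu)$ of finite tuples, all of the same
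length and sorts, indexed by a grid. Let $\Pi_k=A^k$, acting on $\Q^k$.

Let $D$ be a countable set of real or imaginary elements. An array on $\Q^k$ is
\emph{indiscernible over $D$} if the type over $D$ of its restriction to a finite
grid depends only on the shape of that grid. Equivalently, for each
$\pi\in\Pi_k$ there is $g\in\Gamma_D$ with $gc_\bu=c_{\pi\bu}$ for all $\bu$. A
\emph{property over $D$} is an assertion that some given formula over $D$ holds
on every subgrid of some given shape. We write $[t]=\{1,\ldots,t\}$. The
following extraction lemma is standard.

\begin{lemma}\label{extract}
Let $D$ be countable and $k\ge1$. Suppose that an array on $[t]^k$ is given for
every $t$, all with entries of the same length and sorts. Then there is an array
on $\Q^k$ which is indiscernible over $D$ and has every property over $D$ common
to the given arrays.
\end{lemma}

\begin{pf}
The requirements form a set of formulae over $D$ in countably many variables.
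Take finitely many of them, and colour the subgrids of $[t]^k$ of the relevant
shapes by the truth values of the formulae involved. For large $t$, the product
Ramsey theorem~\cite{grs} gives a large subgrid on which the colours depend only
on the shape. This satisfies the chosen requirements. Now use saturation.
\end{pf}

An array with $k=1$ is a \emph{sequence}. If $(c_u)_{u\in\Q}$ is a sequence of
$m$-tuples of points which is indiscernible over $\emptyset$, its
\emph{EM-type} is the list of the orbits of $(c_1,\ldots,c_r)$ for
$r=1,2,\ldots\,$. We call $G$ \emph{EM-finite} if, for each $m$, only finitely
many EM-types occur.

\begin{prop}\label{em}
If $G$ contains the automorphism group $H$ of a finitely homogeneous structure,
then $G$ is EM-finite.
\end{prop}

\begin{pf}
Let $r\ge2$ bound the arities of the relations of that structure. Realise a
given EM-type by a sequence $c_1,c_2,\ldots$ of $m$-tuples in $X$. By Ramsey's
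theorem we may pass to an infinite subsequence whose increasing $r$-term
subsequences all lie in one $H$-orbit on $X^{mr}$. By homogeneity, this orbit
determines the $H$-orbit of every initial segment, and therefore the EM-type.
There are finitely many choices for the orbit.
\end{pf}

EM-finiteness will be used only through the following consequence.

\begin{lemma}\label{bounded}
Let $G$ be EM-finite. For each $m$ there is a number $N(m)$ with the following
property. Let $(c_u)_{u\in\Q}$ be a sequence of $m$-tuples of points, with set
of entries $I$. If $W$ is a finite subspace of $V(I)$ and the sequence is
indiscernible over $W$, then $\dim W\le N(m)$.
\end{lemma}

\begin{pf}
Put $p=\dim W$. The Boolean algebra generated by $W$ has at least $p$ atoms, so
there are points $x_1,\ldots,x_p$, any two of which are separated by a member of
$W$. Apply Lemma~\ref{extract} to the finite pieces of the sequence, with
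$D=W\cup\{x_1,\ldots,x_p\}$. The resulting sequence has the same type over $W$ as
the original, so it also satisfies the hypotheses. We may therefore assume that
$(c_u)$ is indiscernible over $D$.

Let $E_r$ be the set of entries of $c_1,\ldots,c_r$, and take $i\ne j$. A member
of $W$ separating $x_i$ from $x_j$ is algebraic over finitely many terms of the
sequence, and so, by indiscernibility, lies in some $V(E_r)$. Thus
$x_i\not\approx_{E_r}x_j$ for some $r$. The least such $r$ depends only on the
EM-type of the indiscernible sequence $(x_i,x_j,c_u)_{u\in\Q}$ of
$(m+2)$-tuples. So it is at most a number $r_0$ depending only on $G$ and $m$.
The points $x_1,\ldots,x_p$ then lie in distinct classes of $\approx_{E_{r_0}}$,
whence $p\le s^*_{mr_0}$.
\end{pf}

\section{A lower bound for $s_n(G)$}

In this section $G$ is any oligomorphic group. We introduce the configurations
which determine the exponent.

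Let $k\ge0$, let $B\subseteq\Omega$ be finite, and let $U$ be a
finite-dimensional vector space over $\mathbb{F}_2$. Suppose that we are given
points $a_{j,u}$ (for $1\le j\le k$ and $u\in\Q$) and linear maps
$\theta_\bu:U\to V$ (for $\bu\in\Q^k$). Put
\[
I=\{a_{j,u}:1\le j\le k,\ u\in\Q\},\qquad
\partial=\sum_{\bu\in\{0,1\}^k}\theta_\bu .
\]
We call these data a \emph{$k$-system on $U$ over $B$} if
\begin{description}
\item{(S1)} the array
$\bigl(a_{1,u_1},\ldots,a_{k,u_k},(\theta_\bu w)_{w\in U}\bigr)$, $\bu\in\Q^k$,
is indiscernible over $B$;
\item{(S2)} $\partial$ is injective;
\item{(S3)} $\partial U\subseteq V(B\cup I)$.
\end{description}
Only the sums $\partial w$ are required to be algebraic over $B\cup I$; the
individual sets $\theta_\bu w$ may need other parameters.

A $0$-system is simply an injective linear map $U\to V(B)$. For a $2$-system,
take $G=A\times A$ and $\dim U=1$, with the $a_{1,u}$ running along the positive
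horizontal axis and the $a_{2,u}$ along the positive vertical axis. Let
$\theta_\bu$ send the non-zero vector to the quadrant lying to the left of
$a_{1,u_1}$ and below $a_{2,u_2}$. Then $\partial$ sends it to a rectangle.

A \emph{box} is a grid $\beta$ of shape $(2,\ldots,2)$, and we write
$\partial_\beta=\sum_{\bu\in\beta}\theta_\bu$. Every box is an image of
$\{0,1\}^k$ under $\Pi_k$. So, by (S1), $\partial_\beta w$ is the image of
$\partial w$ under an automorphism fixing $B$ pointwise and $I$ setwise.

A system will give us many linearly independent sets, and hence many strong
types. The next lemma allows us to pass from these to orbits.

\begin{lemma}\label{mult}
Let $r,l\ge1$, put $\rho=s^*_r$, and suppose that $s_{(r+\rho)l}<2^l$. Let $E$ be
a finite set, and let $\sim$ be the intersection of the relations
$\approx_{E'}$ over all $E'\subseteq E$ with $|E'|\le r$. Then each orbit of
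$\Gamma_E$ meets at most $\rho^l$ classes of $\sim$.
\end{lemma}

\begin{pf}
Suppose that an orbit $O$ meets more than $\rho^l$ classes. Each relation
$\approx_{E'}$ has at most $\rho$ classes. So we can choose
$E_1,\ldots,E_l\subseteq E$ in turn, each of size at most $r$, so that the
partition $P_i$ of $O$ induced by $\approx_{E_1},\ldots,\approx_{E_i}$ strictly
refines $P_{i-1}$, where $P_0=\{O\}$. These partitions are invariant under
$\Gamma_E$, which is transitive on $O$. Since one part of $P_{i-1}$ is split in
$P_i$, they all are. Hence $|P_l|\ge2^l$.

Let $E''$ consist of $E_1\cup\cdots\cup E_l$ together with one point from each
class of each $\approx_{E_i}$. Then $|E''|\le(r+\rho)l$, and $\Gamma_{E''}$ fixes
each of these classes. So it has at least $2^l$ orbits, a contradiction.
\end{pf}

\begin{prop}\label{lower}
If there is a $k$-system on a non-zero space, over some finite set, then
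$s_n\ge cn^k$ for some $c>0$ and all $n\ge1$.
\end{prop}

\begin{pf}
We may assume that $k\ge1$. Fix $w\ne0$ and put $v_\bu=\theta_\bu w$. We first
show that the $v_\bu$ are linearly independent. Identify finite subsets of
$\Q^k$ with elements of the permutation module $\mathbb{F}_2[\Q^k]$. By (S1), the
sets $T$ with $\sum_{\bu\in T}v_\bu=0$ form a $\Pi_k$-submodule. Suppose that it
contains a non-empty set $T$, and pick $(r_1,\ldots,r_k)\in T$. Choose
$\pi_j\in\Pi_k$ which acts only on the $j$th coordinate, moves $r_j$ to some
$r_j'>r_j$, and fixes every other number occurring as the $j$th coordinate of a
member of $T$. Then
\[
(1+\pi_1)\cdots(1+\pi_k)T=\{r_1,r_1'\}\times\cdots\times\{r_k,r_k'\}.
\]
So $\partial_\beta w=0$ for a box $\beta$, contrary to (S2).

By (S3) there is a finite set $Q\subseteq\Q$ such that $\partial w$ is algebraic
over $B$ and the points $a_{j,u}$ with $u\in Q$. Put $r=|B|+k|Q|$. Given $t$, let
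\[
E=B\cup\{a_{j,u+2i}:1\le j\le k,\ u\in Q,\ i\in[t]\},
\]
so that $|E|\le rt$. For $\bi\in[t]^k$, let $z_\bi$ be the sum of the $v_\bu$
over the box $2\bi+\{0,1\}^k$. These boxes are disjoint, so the $z_\bi$ are
linearly independent. Applying (S1) to a translation shows that each $z_\bi$
lies in $V(E')$ for some $E'\subseteq E$ with $|E'|\le r$. Thus each $z_\bi$ is a
union of classes of the relation $\sim$ in Lemma~\ref{mult}, and so $\sim$ has
at least $t^k$ classes.

Let $\rho=s_r^*$. If $s_{(r+\rho)l}\ge2^l$ for all $l$, then $s_n$ grows at least
exponentially, and we are done. Otherwise fix an $l$ for which this fails. By
Lemma~\ref{mult}, $s_{rt}\ge t^k/\rho^l$ for every $t$. Since $s_n$ is
non-decreasing, the result follows.
\end{pf}

\section{The asymptotics of $s_n(G)$}

Let $\mu_k(n)$ be the supremum of $\dim U$ over all $k$-systems on spaces $U$
over sets of size at most $n$. For the moment we allow it to be infinite. Note
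that $\mu_0(n)=s_n^*$. The following recurrence is the heart of the proof.

\begin{prop}\label{step}
For every oligomorphic group, all $k\ge0$ and all $n\ge1$,
\[
\mu_k(n)\le\mu_k(0)+n\,\mu_{k+1}(n).
\]
\end{prop}

\begin{pf}
Take a $k$-system on $U$ over $B=\{b_1,\ldots,b_n\}$; we may add the harmless
convention that some of the $b_i$ are absent if $|B|<n$. Put
$B_i=\{b_1,\ldots,b_i\}$ and
\[
U_i=\{w\in U:\partial w\in V(B_i\cup I)\}.
\]
These subspaces satisfy $U_0\subseteq U_1\subseteq\cdots\subseteq U_n=U$. The
restriction of the system to $U_0$ is a $k$-system over $\emptyset$, so
$\dim U_0\le\mu_k(0)$. Fix $i\ge1$ with $U_i\ne U_{i-1}$, and let $W$ be a
complement to $U_{i-1}$ in $U_i$. It is enough to construct a $(k+1)$-system on
$W$ over $B_{i-1}$.

Put $D=B_{i-1}\cup I$. If $0\ne w\in W$, then $\partial w\notin V(D)$, and hence
$\partial_\beta w\notin V(D)$ for every box $\beta$. Given $t\ge2$, consider the
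finite set
\[
P=\{\partial_\beta w:0\ne w\in W,\ \beta\hbox{ a box in }[t]^k\}.
\]
(When $k=0$ there is just one box, and $\partial_\beta=\partial$.) The group
$\Gamma_D$ has no finite orbits on $V\setminus V(D)$. By repeated use of
Lemma~\ref{neumann}, there are $g_1,\ldots,g_t\in\Gamma_D$ such that the sets
$g_1P,\ldots,g_tP$ are pairwise disjoint.

For $\bu\in\Q^k$, put
\[
c_\bu=\bigl(a_{1,u_1},\ldots,a_{k,u_k},\,b_i,\,(\theta_\bu w)_{w\in W}\bigr).
\]
By (S1), the array $(c_\bu)$ is indiscernible over $B_{i-1}$. Now form the array
on $[t]^{k+1}$ whose entry at $(\bu,l)$ is
\[
g_lc_\bu=\bigl(a_{1,u_1},\ldots,a_{k,u_k},\,g_lb_i,\,(g_l\theta_\bu w)_{w\in W}\bigr).
\]
It satisfies the following conditions.
\begin{enumerate}
\item[(i)] For $1\le j\le k+1$, the $j$th point in an entry depends only on the
$j$th index.
\item[(ii)] Every finite subgrid on which the last index is constant has the
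same type over $B_{i-1}$ as the array $(c_\bu)$ has on grids of the
corresponding shape.
\item[(iii)] For $0\ne w\in W$, the sum of the $w$-components over any
$(k+1)$-dimensional box is non-zero.
\end{enumerate}
For (iii), note that the sum over $\beta\times\{l,l'\}$ is
$g_l\partial_\beta w+g_{l'}\partial_\beta w$, and its two terms are distinct.

Each of (i)--(iii) is a collection of properties over $B_{i-1}$ which does not
depend on $t$. By Lemma~\ref{extract}, there is an array on $\Q^{k+1}$ which is
indiscernible over $B_{i-1}$ and satisfies all three. By (i), we may write its
entry at $(\bu,l)$ as
\[
\bigl(a'_{1,u_1},\ldots,a'_{k,u_k},\,a'_{k+1,l},\,(\theta'_{\bu,l}w)_{w\in W}\bigr).
\]
The maps $\theta'_{\bu,l}$ are linear by (ii). Condition (S1) holds by
construction, and (S2) follows from (iii).

It remains to check (S3). Let $I'$ be the set of all the points $a'_{j,u}$. For
$w\in W\subseteq U_i$, the set $\partial w$ is algebraic over
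$B_{i-1}\cup\{b_i\}\cup I$. By (ii), each slice of the new array with last index
$l$ has the same type over $B_{i-1}$ as $(c_\bu)$. Therefore
\[
\sum_{\bu\in\{0,1\}^k}\theta'_{\bu,l}w\in V(B_{i-1}\cup I')
\]
for every $l$. Adding the cases $l=0$ and $l=1$ gives (S3).
\end{pf}

\begin{prop}\label{base}
If $G$ is EM-finite, then $\mu_k(0)$ is finite for every $k$.
\end{prop}

\begin{pf}
We have $\mu_0(0)=s_0^*$, so let $k\ge1$, and take a $k$-system on $U$ over
$\emptyset$. Let $\alpha_1,\alpha_2,\alpha_3$ be order-isomorphisms from $\Q$
onto the rational intervals $(-\infty,0)$, $(0,1)$ and $(1,\infty)$. Consider the
sequence of $5k$-tuples
\[
c_u=\bigl(a_{j,0},\,a_{j,1},\,a_{j,\alpha_1u},\,a_{j,\alpha_2u},\,
a_{j,\alpha_3u}\bigr)_{1\le j\le k}\qquad(u\in\Q).
\]
Its set of entries is $I$, and $\partial U\subseteq V(I)$ by (S3).

Given $\sigma\in A$, there is $\pi\in A$ which fixes $0$ and $1$ and satisfies
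$\pi\alpha_i=\alpha_i\sigma$ for $i=1,2,3$. By (S1), the element
$(\pi,\ldots,\pi)$ of $\Pi_k$ is induced by an automorphism of $\Omega$. This
automorphism maps $c_u$ to $c_{\sigma u}$ and fixes $\partial U$ pointwise. So
the sequence is indiscernible over $\partial U$. By (S2) and
Lemma~\ref{bounded}, $\dim U=\dim\partial U\le N(5k)$.
\end{pf}

\begin{theorem}\label{types}
Let $G$ be EM-finite. Then either $s_n/n^k\to\infty$ for every $k$, or there are
an integer $d\ge1$ and constants $c,C>0$ such that
\[
cn^d\le s_n\le s_n^*\le Cn^d\qquad\hbox{for all }n\ge1.
\]
\end{theorem}

\begin{pf}
Consider the values of $k$ for which there is a $k$-system on a non-zero space;
$k=0$ is one of them. If they are unbounded, then Proposition~\ref{lower} gives
the first alternative. Otherwise let $d$ be the largest. Then $s_n\ge cn^d$ by
Proposition~\ref{lower}. Also $\mu_{d+1}(n)=0$ for all $n$, so $d+1$
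applications of Proposition~\ref{step} give
\[
s_n^*=\mu_0(n)\le\sum_{k=0}^d\mu_k(0)\,n^k.
\]
The coefficients are finite by Proposition~\ref{base}. Finally $s_n>n$, so
$d\ge1$.
\end{pf}

\paragraph{Remark} A point in a finite orbit of $\Gamma_E$ is a class of
$\approx_E$ by itself. So, in the second case, the algebraic closure of a set of
$n$ points has size $O(n^d)$.

\section{The function $f_n(G)$}

The passage from $s_n$ to $f_n$ is elementary. Counting tuples would give only
$f_n\le s_n^n$, and we cannot divide by $n!$, since a set may have many
symmetries. We recover the missing factor by listing each set in a special order,
in the manner of lexicographic breadth-first search~\cite{rtl}.

\begin{prop}\label{count}
For every oligomorphic group and $0\le m\le n$, with $n\ge1$,
\[
\frac1{n^m}\binom{s_m-m}{n-m}\le f_n\le\binom{s_n+n-1}{n}.
\]
\end{prop}

\begin{pf}
Call the orbits on $X$ of the stabiliser of a tuple its \emph{cells}.

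For the lower bound, take a tuple of $m$ distinct points with $s_m$ cells.
Choose $n-m$ of the $s_m-m$ cells not containing these points, and adjoin one
point from each, to obtain an $n$-set. Different choices of cells give different
orbits of $n$-sets with a distinguished $m$-tuple. Each orbit on $n$-sets gives
rise to at most $n^m$ such orbits.

For the upper bound, order the cells of every tuple linearly, in a way preserved
by $G$. This is possible because the stabiliser of a tuple fixes each of its
cells. By induction on the length, we can arrange that the order on the cells of
$(y_1,\ldots,y_i)$ refines the order on those of $(y_1,\ldots,y_{i-1})$.

List a given $n$-set $Y$ as follows. Having chosen $y_1,\ldots,y_{i-1}$, find the
first cell of this tuple which contains an unlisted point of $Y$. Let $p_i$ be
the position of that cell in the order, and let $y_i$ be such a point. The
$p_i-1$ earlier cells contain no unlisted points of $Y$. Their union is an
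initial segment consisting of at least $p_i-1$ cells of $(y_1,\ldots,y_i)$. Hence
\[
1\le p_1\le p_2\le\cdots\le p_n\le s_n.
\]
By induction, $p_1,\ldots,p_i$ determine the orbit of $(y_1,\ldots,y_i)$. So the
whole sequence determines the orbit of $Y$, and there are $\binom{s_n+n-1}{n}$
possible sequences.
\end{pf}

\begin{cor}\label{transfer}
Let $G$ be oligomorphic and $k\ge1$. If $s_n=O(n^k)$, then
$f_n\le(Cn^{k-1})^n$ for some $C$. If $s_n\ge c_0n^k$ for some $c_0>0$, then
$f_n\ge(cn^{k-1}/(\log n)^k)^n$ for some $c>0$ and all $n\ge2$.
\end{cor}

\begin{pf}
Since $s_n\ge n$, Proposition~\ref{count} gives $f_n\le(2\ee s_n/n)^n$, which is
the first claim. The second is trivial for $k=1$, so let $k\ge2$, and let $n$ be
large. As in \cite[Section~7]{cps}, we take $m$ of order $n/\log n$, say
$m=\lfloor n/\log n\rfloor$. For a suitable $c_1>0$ we have
\[
\frac{s_m-m}{n}\ge\lambda:=\frac{c_1n^{k-1}}{(\log n)^k},\qquad
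1\le\lambda\le n^{k-1}.
\]
So Proposition~\ref{count} gives
$f_n\ge n^{-m}\lambda^{n-m}\ge n^{-km}\lambda^n\ge(\ee^{-k}\lambda)^n$. Small
values of $n$ are covered by decreasing $c$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
By Proposition~\ref{em}, $G$ is EM-finite; this is all that we use. In the second
case of Theorem~\ref{types}, Corollary~\ref{transfer} gives (\ref{bounds}), and
so $\log f_n/(n\log n)\to d-1$. In the first case it gives
$\liminf\log f_n/(n\log n)\ge k-1$ for every $k$.
\end{pf}

\paragraph{Remark} In the product action we have
$s_n(H\times K)=s_n(H)s_n(K)$. So, for any EM-finite groups $H$ and $K$ with
finite exponents $d(H)$ and $d(K)$,
\[
f_n(H\times K)=n^{(d(H)+d(K)-1)n+o(n)}.
\]
The same holds, with $K=H$, for the wreath product of $H$ with $C_2$ acting on
pairs, since it contains $H\times H$ with index~$2$.

\section{The functions $f_n(A^d)$ and $f_n(S^d)$}

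The orbits of $A^d$ on $n$-sets correspond to $d$-dimensional zero-one arrays
with $n$ ones and no zero slice. For $S^d$ we identify arrays which differ by
permutations of the slices in each direction. The group $A^d$ is the
automorphism group of $\Q^d$ with the $d$ binary relations $x_j<y_j$. This
structure is finitely homogeneous, so Theorem~\ref{main} applies to both groups.
We have $s_n(A^d)=(2n+1)^d$ and $s_n(S^d)=(n+1)^d$, so both have exponent $d$.

\begin{prop}\label{sharp}
For $d\ge2$ there is a constant $C$ such that, for all $n\ge2$,
\[
f_n(A^d)\ge\left(\frac n\ee\right)^{(d-1)n},\qquad
f_n(S^d)\le\left(\frac{Cn^{d-1}}{(\log n)^d}\right)^n.
\]
\end{prop}

\begin{pf}
The $n$-sets in which no two points share a coordinate form $(n!)^{d-1}$ orbits
of $A^d$. This gives the first inequality.

For the second, view an $n$-set as a $d$-partite hypergraph with $n$ edges and
no isolated vertices; the vertices in the $j$th part are the values taken by the
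$j$th coordinate. Let $m$ be the size of the largest part. Explore the
hypergraph breadth first, numbering the vertices of each part in order ofdiscovery, and starting at a new vertex whenever a component is exhausted. When
we process a vertex $p$, as long as some edge through $p$ has an undiscovered
vertex, we \emph{list} that edge and discover its new vertices. Let $t$ be the
number of listed edges. They cover all the vertices, so $m\le t\le n$.

Record the part containing each starting vertex, the number of edges listed at
each vertex, and which positions in each listed edge hold new vertices. There are
at most $C_1^n$ possible records, where $C_1$ depends only on $d$. Given the
record, a listed edge is determined by its previously discovered vertices other
than $p$, of which there are at most $d-2$. The other $n-t$ edges form a subset
of $[m]^d$, which can be chosen in at most
$m^{d(n-t)}/(n-t)!\le\ee^n(m^d/n)^{n-t}$ ways. So the number of orbits with given
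$m$ and $t$ is at most
\begin{equation}\label{mt}
(\ee C_1)^n\,m^{(d-2)t}\left(\frac{m^d}{n}\right)^{n-t}
=(\ee C_1)^n\left(\frac{m^d}{n}\right)^n\left(\frac n{m^2}\right)^t.
\end{equation}

Let $n$ be large. If $m^2\le n$, then (\ref{mt}) is at most
$(\ee C_1)^nn^{(d-2)n/2}$, which is small enough. Otherwise write
$m=xn/\log n$. Then (\ref{mt}) is at most
\[
(\ee C_1)^n\left(\frac{n^{d-1}}{(\log n)^d}\right)^nx^{dn}\left(\frac n{m^2}\right)^m.
\]
If $x\le1$, the last two factors are at most $1$. If $x>1$, then
$m^2/n\ge\sqrt n$, so their product is at most $(x^d\ee^{-x/2})^n$; and
$x^d\ee^{-x/2}$ is bounded. Summing over the at most $n^2$ pairs $(m,t)$
completes the proof.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{sandwich}]
The first statement follows from (\ref{bounds}) and Proposition~\ref{sharp}. We
obtain (a) when $d(G)=1$, and (b) when $d(G)=2$. In every other case
$s_n\ge c_0n^3$, and Corollary~\ref{transfer} gives (c). The three cases are
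mutually exclusive, since $F_{0101}(n)$ and $F_{1111}(n)$ are $n^{n+o(n)}$.
\end{pf}

\paragraph{Remark} We have not decided whether Theorem~\ref{main} holds for
every oligomorphic group. Propositions~\ref{lower}, \ref{step} and~\ref{count}
hold in that generality. What is missing is the finiteness of the numbers
$\mu_k(0)$ when there are no non-zero $k$-systems for large $k$. It would be
enough to show that such a group is EM-finite.

\end{document}
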